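\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\chis}{\chi_{\mathrm{small}}}
\newcommand{\chil}{\chi_{\mathrm{large}}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\title{Isomorphisms between sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the size of the maximum common induced subgraph of two independent binomial random graphs~$G_{N,p}$ with~$p=p(N)\to 0$.
We (i)~prove two-point concentration for~$p\ge N^{-2/3+\eps}$, (ii)~show that the exponent~$2/3$ is best possible, and (iii)~determine the asymptotic size for all~$1/N\ll p\ll 1$.

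This answers a question of Surya, Warnke and Zhu, who proved two-point concentration for constant edge-probabilities.
The proof combines a weighted second moment argument with a randomized switching process, which lets us avoid any description of the clusters in which common subgraphs occur.
\end{abstract}

\section{Introduction}
How large an induced subgraph do two independent random graphs have in common?
For dense random graphs the answer is known up to rounding.
Sparse random graphs bring two new difficulties: (a)~the common subgraphs have many automorphisms, which changes even the first order of the answer, and (b)~they can be modified locally in many ways, which defeats the usual second moment method.
In this paper we show that two-point concentration nevertheless persists down to edge-probability~$N^{-2/3+\eps}$.

Write~$I_N$ for the largest number of vertices in a graph that is isomorphic to an induced subgraph of each of two independent random graphs~$G_{N,p_1}$ and~$G_{N,p_2}$.
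Chatterjee and Diaconis~\cite{CD} proved that~$I_N$ is concentrated on two values when~$p_1=p_2=1/2$, and Surya, Warnke and Zhu~\cite{SWZ} extended this to all constants~$p_1,p_2\in(0,1)$.
Later work gave a different approach~\cite{DKY} and versions for hypergraphs~\cite{Lenoir,DK}, again for constant edge-probabilities.
The sparse case is Problem~1 in~\cite{SWZ}.
There the authors ask for the first-order asymptotics of~$I_N$, and whether two-point concentration holds for~$p_1=p_2=p\to0$ with~$p\gg N^{-2/3+\eps}$.
Our results are as follows:
\begin{itemize}
\itemsep0pt
\item We answer the concentration question affirmatively, in the entire proposed range; see Theorem~\ref{thm:main}.
\item We find~$I_N$ to first order for all~$1/N\ll p\ll1$, and more precisely in smaller ranges; see Theorem~\ref{thm:loc}.
\item We show that the exponent~$2/3$ cannot be improved; see Theorem~\ref{thm:opt}.
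\end{itemize}

\subsection{Maximum common induced subgraph problem for sparse random graphs}
From now on~$G_1,G_2$ are independent copies of~$G_{N,p}$, and~$I_N$ refers to these two graphs.
Logarithms are natural, and whp means with probability tending to one as~$N\to\infty$.

\begin{thm}[Two-point concentration]\label{thm:main}
Fix~$\eps>0$. If~$N^{-2/3+\eps}\le p=o(1)$, then there are integers~$n_N=n_N(p)$ such that
\[
\lim_{N\to\infty}\Pr\bigl(I_N\in\{n_N-1,\,n_N\}\bigr)=1 .
\]
\end{thm}

To locate~$n_N$, let~$Z_m$ be the expected number of pairs~$(S_1,S_2)$ of $m$-sets with~$G_1[S_1]\cong G_2[S_2]$.
In other words, for independent random graphs~$G_{m,p}$ and~$G'_{m,p}$,
\[
Z_m:=\binom Nm^2\,\Pr\bigl(G_{m,p}\cong G'_{m,p}\bigr).
\]

\begin{thm}[Location]\label{thm:loc}
Fix~$\eps>0$.
\begin{enumerate}[(i)]
\itemsep0pt
\item If~$1/N\ll p\ll1$, then whp~$I_N=(2+o(1))\log(Np)/p$. This remains true when the edge-probability of~$G_2$ is replaced by any~$p'\le p$.
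\item If~$N^{-1/2+\eps}\le p=o(1)$, then Theorem~\ref{thm:main} holds with~$n_N=\max\{m: Z_m\ge 1/\log N\}$.
\item If~$N^{-2/3+\eps}\le p\le N^{-\eps}$, then whp~$I_N=\frac2p\bigl(\log(Np)+1+o(1)\bigr)$.
\end{enumerate}
\end{thm}

Extrapolating the dense formula of~\cite{SWZ} would give~$(1+o(1))\log(N^2p)/p$, which by~(i) is too large by a constant factor when~$p$ is polynomially small.
That formula counts isomorphisms, whereas~$Z_m$ counts pairs of vertex sets.
Comparing~(iii) with Frieze's estimate~\cite{Frieze}, we also see that in the range of~(iii) the size~$I_N$ exceeds that of a largest common independent set by~$(2+o(1))(\log\log N)/p$.

Our last result shows that Theorem~\ref{thm:main} fails slightly below its range.
The proof is an argument of Sah and Sawhney for the independence number (see~\cite{BH}), which carries over once Theorem~\ref{thm:loc}(i) is known.

\begin{thm}[Optimality of the exponent]\label{thm:opt}
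Let~$1/N\ll p_0\ll(\log N/N)^{2/3}$, and set~$\ell_N:=\log(Np_0)/(11Np_0^{3/2})$, so that~$\ell_N\to\infty$.
For all large~$N$ there is~$p\in[p_0,2p_0]$ such that~$\Pr(I_N\in Q)\le 0.6$ for every interval~$Q$ of length~$\ell_N$.
\end{thm}

For comparison, Bohman and Hofstad~\cite{BH} proved two-point concentration of the independence number in the range of Theorem~\ref{thm:main}, and later~\cite{BH2} for~$p\gg(\log N/N)^{2/3}$.
For the largest induced tree, Hofstad~\cite{Hofstad} reached~$p\gg N^{-1/2}(\log N)^{3/2}$.

\subsection{Intuition and proof heuristics}
We shall in effect prove that~$\Pr(I_N\ge n+1)\ge1/\log N$ implies~$\Pr(I_N\ge n)\to1$.
Akhmejanova and Kozhevnikov~\cite{AK} recently proved an implication of this kind for induced subgraphs of a single random graph with constant~$p$.
They condition on a solution of size~$n+1$, delete a vertex of small degree, and use the law of the result as weights in a second moment argument.
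Our proof has the same outer structure.
Their general theorem can fail as soon as~$p\to0$, as they show, and we need two further ingredients.

The first deals with clustering.
A very sparse set of about~$2\log(Np)/p$ vertices has roughly~$1/(Np^2)$ outside vertices with few neighbors in it.
For~$p\ll N^{-1/2}$ there are many such vertices, and they can be exchanged with vertices inside.
It seems hard to tell which exchanges in~$G_1$ and~$G_2$ preserve isomorphism.
We therefore absorb these vertices into the set until every remaining outside vertex has more than~$D$ neighbors in it, where~$D$ is a small multiple of~$\log N$.
This is modeled on the augmented independent sets of~\cite{BH}.
Two enlarged sets can nearly coincide only if there are edges among the exceptional vertices, and we expect about~$p/(Np^2)^2=1/(N^2p^3)$ such edges.
This is small for~$p\ge N^{-2/3+\eps}$.

The second ingredient deals with the structure of the common subgraph.
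The second moment argument needs small degrees and no dense parts.
A first moment bound is too weak to exclude a single vertex of large degree, since it overcounts by the size of a cluster.
Instead we repair such defects one at a time, in both graphs simultaneously, and use switching arguments to show that this hardly distorts the distribution.
The key move replaces a star with~$2h$ leaves by a random perfect matching on the leaves.
There are at least~$h!$ matchings, while for small~$p$ the weighted number of ways to undo the move is only~$e^{O(h)}$.
This comparison needs no information about automorphisms.

\section{Two-point concentration}\label{sec:main}
In this section we prove Theorem~\ref{thm:main} and Theorem~\ref{thm:loc}(ii).
After fixing notation in Section~\ref{sec:setup}, we reduce both to three lemmas in Section~\ref{sec:reduce}.
The two substantial lemmas are proved in Sections~\ref{sec:clean} and~\ref{sec:second}.

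\subsection{Weights, tame graphs and spread pairs}\label{sec:setup}
Throughout Section~\ref{sec:main} we assume that~$N^{-2/3+\eps}\le p=o(1)$, that~$N$ is large, and (without loss of generality) that~$\eps<1/10$.
Implicit constants may depend on~$\eps$. Set
\[
q:=1-p,\qquad x:=p/q,\qquad L:=\log(Np),\qquad \gamma:=\eps/100,\qquad \delta:=10\gamma,
\]
\[
D:=\Bigl\lfloor \frac{\gamma L}{\log(1/\gamma)}\Bigr\rfloor,\qquad s:=\Bigl\lfloor\frac{p^{-1/2}}{\log N}\Bigr\rfloor .
\]
Both~$L$ and~$D$ are~$\Theta(\log N)$ and at most~$\log N$.
Let~$n=(2+o(1))L/p$ be a sequence of integers.

For~$t\ge0$, Markov's inequality applied to~$\gamma^{\Bin(M,p)}$ gives
\begin{equation}\label{eq:tail}
\Pr\bigl(\Bin(M,p)\le tD\bigr)\le \exp\bigl(\gamma tL-(1-\gamma)Mp\bigr).
\end{equation}
Define~$\beta_u:=\Pr(\Bin(u,p)\le D)$ and~$\beta:=\beta_n$, and note that~$q\beta_u\le\beta_{u+1}\le\beta_u$.
By~\eqref{eq:tail} and~$Np^{3/2}\ge N^{3\eps/2}$,
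\begin{equation}\label{eq:beta}
\beta\le (Np)^{-2+4\gamma},\qquad N\beta\le \frac{N^{4\gamma}}{Np^2}\le N^{-\eps}p^{-1/2},\qquad n\beta=o(1).
\end{equation}

All graphs below have their vertex sets contained in~$[N]$.
For a graph~$A$ with~$u\ge n$ vertices, let~$\cE_A$ be the event that~$G_{N,p}$ induces exactly~$A$ on~$V(A)$, and that every other vertex has more than~$D$ neighbors in~$V(A)$.
The \emph{weight} of~$A$ is
\[
w(A):=\Pr(\cE_A)=x^{e(A)}q^{\binom u2}\rho_u,\qquad\text{where}\quad \rho_u:=(1-\beta_u)^{N-u}.
\]
The weight of a pair of graphs is the product of their weights.
By~\eqref{eq:beta} we have $\rho_{u+1}/\rho_u\le(1+2p\beta)^N/(1-\beta)=1+o(1)$, uniformly for~$n\le u<N$.
Let~$Y\subseteq V(A)$ with~$|Y|\le2$.
Summing over all graphs~$A^+$ obtained from~$A$ by adding one vertex of degree at most~$D$ that is adjacent to all of~$Y$, we get
\begin{equation}\label{eq:add}
\sum_{A^+}w(A^+)\le Np^{|Y|}\beta_{u-|Y|}\,\frac{\rho_{u+1}}{\rho_u}\,w(A)\le 2N\beta p^{|Y|}\,w(A).
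\end{equation}

We call a graph \emph{tame} if it has the following properties:
\begin{enumerate}[(T1)]
\itemsep0pt
\item It has at least~$n$ and at most~$n+s+1$ vertices.
\item All degrees are at most~$D$, and at most~$s$ vertices have degree larger than~$D/2$.
\item It has at most~$(\log N)^7$ triangles, and every connected subgraph~$J$ with~$j\ge2$ vertices that is not a triangle satisfies~$p^{-e(J)-2}\le N^{(1-\eps)j}$.
\end{enumerate}
An \emph{$m$-pair} is a random pair~$(F_1,F_2)$ of tame graphs that always have a common induced subgraph on~$m$ vertices.
Borrowing a term from~\cite{FKNP}, we call it \emph{$\theta$-spread} if, for all graphs~$A_1,A_2$ and~$i\in\{1,2\}$,
\begin{equation}\label{eq:spread}
\Pr(F_i=A_i)\le\theta\, w(A_i)\qquad\text{and}\qquad \Pr(F_1=A_1,\ F_2=A_2)\le\theta\, w(A_1)w(A_2).
\end{equation}

\subsection{Reduction to three lemmas: Proof of Theorems~\ref{thm:main} and~\ref{thm:loc}(ii)}\label{sec:reduce}
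The first lemma produces a spread pair, the second improves its spread at the cost of one vertex, and the third finds it in~$G_1$ and~$G_2$.

\begin{lemma}[Cleaning]\label{lem:clean}
There is a $(4\log N)$-spread $(n+1)$-pair if either
\begin{enumerate}[(i)]
\itemsep0pt
\item $\rho_{n+1}^2Z_{n+1}\ge1/(2\log N)$, or
\item $p\le(\log N)^{-100}$ and~$\Pr(I_N\ge n+1)\ge1/\log N$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Vertex deletion]\label{lem:delete}
If there is a $\theta$-spread $(n+1)$-pair, then there is an $(N^{-\eps}\theta)$-spread $n$-pair.
\end{lemma}

\begin{lemma}[Second moment]\label{lem:second}
If there is an $o(1)$-spread $n$-pair, then whp~$I_N\ge n$.
\end{lemma}

We also use two routine bounds, which are proved in Appendix~\ref{app:first}: for every fixed~$\zeta>0$,
\begin{equation}\label{eq:rough}
\text{whp }\ I_N\ge(2-\zeta)L/p,\qquad\text{and}\qquad Z_m\le 1/N\ \text{ for all } m\ge(2+\zeta)L/p .
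\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:loc}(ii)]
Define
\[
n_N:=\begin{cases}\max\{m: Z_m\ge1/\log N\}&\text{if } p\ge N^{-1/2+\eps},\\
\max\{m:\Pr(I_N\ge m)\ge1/\log N\}&\text{otherwise,}\end{cases}
\]
and set~$n:=n_N-1$.
Since~$\Pr(I_N\ge m)\le Z_m$, in both cases~$\Pr(I_N>n_N)<1/\log N$, and~\eqref{eq:rough} gives~$n=(2+o(1))L/p$.
In the first case~\eqref{eq:beta} yields~$N\beta=o(1)$, so~$\rho_{n+1}=1-o(1)$ and Lemma~\ref{lem:clean}(i) applies.
In the second case Lemma~\ref{lem:clean}(ii) applies.
Lemmas~\ref{lem:delete} and~\ref{lem:second} then show that whp~$I_N\ge n_N-1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:delete}]
Given~$(F_1,F_2)$, fix an isomorphism~$\phi$ between induced subgraphs on~$n+1$ vertices.
Pick a uniformly random vertex~$v$ in its domain, and delete~$v$ from~$F_1$ and~$\phi(v)$ from~$F_2$.
The result is an $n$-pair.
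By~(T2) and~\eqref{eq:add}, the two bounds in~\eqref{eq:spread} get multiplied by at most~$2N\beta/(n+1)$ and~$(2N\beta)^2/(n+1)$, respectively.
Both factors are at most~$N^{-\eps}$, by~\eqref{eq:beta} and~$np\to\infty$.
\end{proof}

\subsection{Cleaning: Proof of Lemma~\ref{lem:clean}}\label{sec:clean}
We define a process that turns a pair of graphs into a pair of tame graphs while keeping a common induced subgraph on~$n+1$ vertices.
It is only used for~$p\le(\log N)^{-2/3}$. Set~$h:=\lfloor D/5\rfloor$ and
\[
\kappa:=\begin{cases}13/12&\text{if } p\le(\log N)^{-100},\\ (\log N)^{2/5}&\text{if }(\log N)^{-100}<p\le(\log N)^{-2/3}.\end{cases}
\]
A \emph{state} consists of graphs~$F_1,F_2$ and an isomorphism~$\phi$ from an induced subgraph~$H$ of~$F_1$ with~$n+1$ vertices onto an induced subgraph of~$F_2$.
The remaining vertices of~$F_1$ and~$F_2$ are called \emph{extra}, and we require that they have degree at most~$D$.
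For~$p>(\log N)^{-100}$ we only allow states without extra vertices.

The process repeatedly performs the first applicable step from the following list, and stops when none applies.
Choices that are not declared random are made by a fixed rule.
\begin{enumerate}[(S1)]
\itemsep0pt
\item If some~$F_i$ has more than~$s$ extra vertices, delete a uniformly random one of them.
\item If, for some~$j$, the graph~$H$ has a subgraph with~$j$ vertices and~$\lfloor\kappa j\rfloor+1$ edges, delete these edges.
\item If~$H$ contains~$\lceil(\log N)^4\rceil$ vertex-disjoint triangles, delete their edges.
\item If a vertex~$v$ has at least~$2h$ neighbors in~$H$, choose~$2h$ of them. Delete their edges to~$v$, and add a uniformly random perfect matching on them (matching edges that are already present just stay).
\item If some~$F_i$ has two extra vertices at distance at most~$6$, delete a closest such pair of~$F_i$.
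\item If some~$F_i$ has an extra vertex on a cycle of length at most~$6$, delete it.
\end{enumerate}
Every change made to~$H$ in (S2)--(S4) is copied to~$F_2$ via~$\phi$, so each step produces a state.
Each step decreases the total number of vertices and edges, so the process terminates.

\subsubsection{The outcome of the process}
\begin{lemma}\label{lem:tame}
When the process stops, both graphs are tame.
\end{lemma}
\begin{proof}
Each~$F_i$ has at most~$s$ extra vertices, and every other vertex has at most~$2h-1$ non-extra neighbors and at most one extra neighbor.
This gives (T1) and~(T2).
No triangle contains an extra vertex, and all triangles meet one set of at most~$3(\log N)^4$ vertices.
So there are at most~$3(\log N)^4D^2\le(\log N)^7$ triangles.

Let~$J\subseteq F_i$ be connected, with~$j\ge2$ vertices, and not a triangle.
If~$p>(\log N)^{-100}$, then~$e(J)\le\kappa j$, and hence~$p^{-e(J)-2}=N^{o(j)}$.
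Otherwise~$\kappa=13/12$, and since~$p^{-3/2}\le N^{1-\eps}$ it suffices to prove
\begin{equation}\label{eq:density}
e(J)\le 3j/2-2 .
\end{equation}
This is clear if~$e(J)\le j$.
So assume~$e(J)>j$.
Deleting a leaf increases~$e(J)-3j/2$, so we may also assume that~$J$ has minimum degree at least~$2$.
If~$J$ has no extra vertex, then~$j<e(J)\le13j/12$ forces~$j\ge12$, and~\eqref{eq:density} follows.

Now suppose that~$J$ has~$d\ge2$ edges at extra vertices, and~$j'\le j-1$ non-extra vertices.
Extend each of these~$d$ edges to a non-backtracking walk of length~$3$ in~$J$ that starts at the extra vertex.
As (S5) and~(S6) do not apply, the~$3d$ non-initial vertices of these walks are distinct and non-extra.
Hence~$j'\ge3d\ge6$, and
\[
e(J)\le 13j'/12+d\le 17j'/12\le 3j'/2-1/2\le 3j/2-2 .\qedhere
\]
\end{proof}

\subsubsection{The cost of the steps}
We follow the process through three \emph{views}: the graph~$F_1$, the graph~$F_2$, and the pair~$(F_1,F_2)$.
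Fix a view and a class of steps.
For distinct values~$A,B$ of the view, let~$c(A,B)$ be the maximum, over all states with value~$A$, of the probability that the next step belongs to the class and produces the value~$B$ (and~$0$ if there is no such state).
The \emph{cost} of the class is
\[
\max_B\ \sum_{A\ne B}\frac{w(A)}{w(B)}\,c(A,B).
\]
We call a step \emph{large} if it is of type~(S2) with~$j>p^{-2/3}$, and \emph{small} otherwise.

\begin{lemma}\label{lem:cost}
In the pair view, the small steps have cost~$o(1)$, and the large steps have cost at most~$\exp(-p^{-2/3})$.
If~$p\le(\log N)^{-100}$, then the small steps have cost~$o(1)$ in the other two views as well.
\end{lemma}
\begin{proof}
Costs are subadditive, so we treat the types separately.
In all steps other than~(S1) both graphs have at most~$n+s+1\le2n$ vertices.

\textbf{Step (S1):}
By~\eqref{eq:add} and~\eqref{eq:beta}, the cost in each view is~$O(N\beta/(s+1))=O(N^{-\eps}\log N)$.

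\textbf{Step (S2):}
Fix~$j\le n+1$, and write~$k:=\lfloor\kappa j\rfloor+1$.
To undo the step in one graph, we choose~$j$ vertices and then~$k$ edges on them, the latter in at most~$(ej/(2\kappa))^k$ ways.
This multiplies the weight by~$x^k$.
In the pair view we also choose the images of the~$j$ vertices, and the weight is multiplied by~$x^{2k}$.
Since~$2jp^2\le5Lp\le\kappa$, the cost in the pair view is at most
\begin{equation}\label{eq:dense}
\Bigl(\frac{2en}{j}\Bigr)^j(2n)^j\Bigl(\frac{2jp^2}{\kappa}\Bigr)^{\kappa j}\le\xi^j,
\qquad\text{where}\quad \xi:=100L^2\Bigl(\frac{5Lp}{\kappa}\Bigr)^{\kappa-1}.
\end{equation}
For both values of~$\kappa$ we have~$\xi=o(1)$.
So the sum over all~$j$ is~$o(1)$, and the sum over~$j>p^{-2/3}$ is at most~$\exp(-p^{-2/3})$.
If~$p\le(\log N)^{-100}$ and~$j\le p^{-2/3}$, then the cost in the other views is at most
\[
(2en/j)^j(2jp)^{13j/12}\le\bigl(O(L)\,p^{1/36}\bigr)^j ,
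\]
which also sums to~$o(1)$.

\textbf{Step (S3):}
With~$t:=\lceil(\log N)^4\rceil$, the cost in the view~$F_i$ is at most~$(2nx)^{3t}/t!\le(O(L^3)/t)^t=o(1)$.
In the pair view it is at most the square of this.

\textbf{Step (S4):}
Since (S1) and~(S2) did not apply, each resulting graph has at most~$\kappa(n+1)+sD\le2\kappa n$ edges.
To undo the step in one graph it suffices to specify the vertex~$v$, the~$h$ matching edges, and which of them were already present.
Undoing increases the number of edges by at least~$h$.
So the sum of the weight ratios over all specifications is at most
\[
N\binom{\lfloor2\kappa n\rfloor}{h}2^hx^h\le N\Bigl(\frac{4e\kappa nx}{h}\Bigr)^h\le(C\kappa)^h
\]
for a constant~$C\ge1$, because~$h=\Theta(\log N)$ and~$nx=O(\log N)$.
Each matching is chosen with probability~$1/(2h-1)!!\le1/h!$.
As~$\kappa^2=o(h)$, the cost in each view is at most
\[
(C\kappa)^{2h}/h!\le(eC^2\kappa^2/h)^h=o(1).
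\]

\textbf{Steps (S5) and (S6):}
By~\eqref{eq:add}, deleting two adjacent extra vertices costs~$O((N\beta)^2p)$, and deleting two at distance~$2$ costs~$O(n(N\beta p)^2)$.
In the remaining cases no vertex of~$F_i$ has two extra neighbors.
As~(S4) did not apply, the resulting graph then has maximum degree at most~$D$, and so it has~$O(nD^4)$ paths on at most five vertices.
The step is undone by choosing such a path, and then attaching either one new vertex to each end, or one new vertex to both ends.
By~\eqref{eq:add} and~\eqref{eq:beta}, the total cost in each view is
\[
O\bigl((N\beta)^2p\bigr)+O(nD^4)\bigl((N\beta p)^2+N\beta p^2\bigr)\le N^{-\eps+o(1)} .\qedhere
\]
\end{proof}

Suppose that the initial state is random, and that a given view initially takes each value~$A$ with probability at most~$\theta w(A)$.
The current state determines whether the next step is small or large, and whether it changes the view.
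Prescribe, for each of the first~$k$ steps that change the view, whether it is small or large.
By induction on~$k$, the probability that these steps occur as prescribed and lead to the value~$B$ is at most~$\theta w(B)$ times the product of the~$k$ costs.
Summing over~$k$ and over the prescriptions, Lemma~\ref{lem:cost} gives, in the pair view,
\begin{align}
\Pr(\text{the final value is }B)&\le2\theta\, w(B),\label{eq:all}\\
\Pr(\text{the final value is $B$, and some step is large})&\le4\theta\exp(-p^{-2/3})\,w(B).\label{eq:large}
\end{align}
If~$p\le(\log N)^{-100}$, then in each of the three views it also gives
\begin{equation}\label{eq:small}
\Pr(\text{the final value is $B$, and all steps are small})\le2\theta\, w(B).
\end{equation}

\subsubsection{Putting things together}
\begin{proof}[Proof of Lemma~\ref{lem:clean}]
Let~$W$ be the total weight of all pairs of isomorphic tame graphs on~$n+1$ vertices.
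We first note that the conclusion of the lemma holds whenever
\begin{equation}\label{eq:W}
W\ge1/(4\log N).
\end{equation}
Indeed, choose such a pair~$(F_1,F_2)$ with probability proportional to its weight.
The total weight~$\mu$ of the copies of a tame $(n+1)$-vertex graph~$A$ satisfies~$\mu^2\le W$, and so~$\Pr(F_i=A)=w(A)\mu/W\le W^{-1/2}w(A)$.
The pair is therefore $\max\{W^{-1},W^{-1/2}\}$-spread.

(i): Write~$m:=n+1$.
The total weight of all pairs of isomorphic $m$-vertex graphs is~$W_0:=\rho_m^2Z_m$, so it suffices to prove~$W\ge W_0/2$.

If~$p\le(\log N)^{-2/3}$, start the process from such a pair, chosen with probability proportional to its weight.
By Lemma~\ref{lem:tame} it ends in a pair counted by~$W$.
Summing~\eqref{eq:all} with~$\theta=1/W_0$ gives~$1\le2W/W_0$.

If~$p>(\log N)^{-2/3}$, let~$\hat G:=G_{m,\hat p}$ with~$\hat p:=p^2/(p^2+q^2)$.
A graph~$A$ on~$[m]$ has~$m!/|\Aut(A)|$ copies on~$[m]$, and~$\Pr(G_{m,p}=A)^2$ is proportional to~$\Pr(\hat G=A)$. Hence
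\[
\frac{W}{W_0}=\frac{\E\bigl[\mathbf 1_{\{\hat G\text{ tame}\}}/|\Aut(\hat G)|\bigr]}{\E\bigl[1/|\Aut(\hat G)|\bigr]}\ge\Pr\bigl(\hat G\text{ is tame and }|\Aut(\hat G)|=1\bigr).
\]
Here~$m=O((\log N)^{5/3})$ and~$m\hat p\sim2Lp=\Omega((\log N)^{1/3})$, so that~$m\hat p(1-\hat p)\gg\log m$.
Under this condition~$\hat G$ whp has no non-trivial automorphism~\cite{KSV}, and by Chernoff bounds its maximum degree is whp~$O(Lp)=o(D)$.
In that case every $j$-vertex subgraph~$J$ satisfies $p^{-e(J)-2}\le\exp(O(jLp\log(1/p)))=N^{o(j)}$.
There are at most~$m^3=O((\log N)^5)$ triangles, so~$\hat G$ is whp tame, as required.

(ii): Condition~$(G_1,G_2)$ on~$I_N\ge n+1$, and choose $(n+1)$-sets~$S_1,S_2$ and an isomorphism~$\phi$ from~$G_1[S_1]$ to~$G_2[S_2]$.
Let~$U_i$ maximize
\[
(D+\tfrac12)|U|-e(G_i[U])
\]
over all sets~$U$ with~$S_i\subseteq U\subseteq[N]$, and put~$F_i:=G_i[U_i]$.
By maximality, each vertex of~$U_i\setminus S_i$ has at most~$D$ neighbors in~$U_i$, and each vertex outside~$U_i$ has more than~$D$.
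Thus~$(F_1,F_2,\phi)$ is a state, and~$F_i=A$ implies that~$\cE_A$ holds in~$G_i$.
We conditioned on an event of probability at least~$1/\log N$, so the bounds~\eqref{eq:spread} hold with~$\theta=\log N$.

Run the process from this state.
Suppose first that, with probability at least~$1/2$, all steps are small.
Conditioned on this event, the final pair is a $(4\log N)$-spread $(n+1)$-pair, by Lemma~\ref{lem:tame} and~\eqref{eq:small}.

Otherwise, \eqref{eq:large} shows that the possible final pairs have total weight at least~$\exp(p^{-2/3})/(8\log N)$.
Each of them arises from a pair counted by~$W$ by adding at most~$s$ vertices of degree at most~$D$ to each graph.
By~\eqref{eq:add}, their total weight is at most
\[
W(1+2N\beta)^{2s}\le WN^{2s}\le W\exp(2p^{-1/2}).
\]
Comparing the two bounds gives~\eqref{eq:W}, which completes the proof.
\end{proof}

\subsection{Second moment: Proof of Lemma~\ref{lem:second}}\label{sec:second}
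For tame graphs~$A,B$ define
\[
\chi(A,B):=\frac{\Pr(\cE_A\cap\cE_B)}{w(A)w(B)} .
\]
Write~$\chi=\chis+\chil$, where~$\chis(A,B)$ equals~$\chi(A,B)$ if~$|V(A)\cap V(B)|\le\delta n$, and is zero otherwise.
Let~$\pi$ be a uniformly random permutation of~$[N]$.
In Sections~\ref{sec:small} and~\ref{sec:large} we prove that, uniformly over all tame~$A$ and~$B$,
\begin{align}
\E\,\chis(A,\pi B)&\le1+o(1),\label{eq:far}\\
\sum_{B'\text{ tame}}\chil(A,B')\,w(B')&\le2.\label{eq:near}
\end{align}

\begin{proof}[Proof of Lemma~\ref{lem:second}, assuming~\eqref{eq:far} and~\eqref{eq:near}]
Take a $\theta$-spread $n$-pair with~$\theta=o(1)$, and apply independent uniformly random permutations of~$[N]$ to its two graphs.
The resulting pair~$(F_1,F_2)$ is still $\theta$-spread. Define
\[
X:=\sum_{A_1,A_2}\frac{\Pr(F_1=A_1,\ F_2=A_2)}{w(A_1)w(A_2)}\ \mathbf 1_{\{\cE_{A_1}\text{ holds in }G_1\}}\mathbf 1_{\{\cE_{A_2}\text{ holds in }G_2\}} .
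\]
Then~$\E X=1$, and~$X>0$ implies~$I_N\ge n$.
If~$(F_1',F_2')$ is an independent copy of~$(F_1,F_2)$, then
\[
\E X^2=\E\bigl[\chi(F_1,F_1')\,\chi(F_2,F_2')\bigr].
\]
Condition on~$(F_1,F_2)$, and expand the product into four terms.
Averaging over the permutation used for~$F_i'$, we may replace each factor~$\chis(F_i,F_i')$ by~$1+o(1)$, by~\eqref{eq:far}.
By~\eqref{eq:spread} and~\eqref{eq:near}, a single factor~$\chil$ has expectation at most~$2\theta$, and the product of two has expectation at most~$4\theta$.
Hence~$\E X^2\le1+o(1)+O(\theta)$, and Chebyshev's inequality shows that whp~$X>0$.
\end{proof}

\subsubsection{Small overlaps: Proof of~\eqref{eq:far}}\label{sec:small}
Let~$A$ and~$B$ have~$u$ and~$u'$ vertices, so that~$n\le u,u'\le2n$.
Suppose that~$A$ and~$\pi B$ share~$\ell\le\delta n$ vertices.
A vertex outside both graphs has at most~$D$ neighbors in each of the two vertex sets with probability at most
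\[
\beta_u\beta_{u'-\ell}\le\beta^2q^{-\delta n}\le(Np)^{-4+8\gamma+3\delta}=o(1/N),
\]
where we used~$Np\ge N^{1/3}$.
Since~$n\beta=o(1)$, the probability that all such vertices have more than~$D$ neighbors in both sets is at most
\[
\bigl[(1-\beta_u)(1-\beta_{u'})(1+o(1/N))\bigr]^{N-u-u'}\le(1+o(1))\rho_u\rho_{u'} .
\]
We have~$\chi(A,\pi B)=0$ unless~$A$ and~$\pi B$ induce the same graph~$J$ on their common vertices.
In that case the above gives
\begin{equation}\label{eq:chi}
\chi(A,\pi B)\le(1+o(1))\,p^{-e(J)}q^{-\binom\ell2}.
\end{equation}

Let~$\sigma$ be the restriction of~$\pi$ to the vertices of~$B$ that are mapped into~$V(A)$.
It equals a given partial injection of size~$\ell$ with probability~$P_\ell:=(N-u)_{u'-\ell}/(N)_{u'}$, where~$(a)_b$ is the falling factorial.
Note that~$P_{\ell+1}\le2P_\ell/N$.
Split~$\sigma$ into its part on the~$i$ isolated vertices of~$J$, and one piece~$\tau$ for each other component of~$J$.
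Each~$\tau$ is an isomorphism between connected induced subgraphs of~$B$ and~$A$, with~$v(\tau)\ge2$ vertices and~$e(\tau)$ edges.
As~$\binom\ell2-\binom i2\le(\ell-i)\delta n$ and~$q^{-\delta n}\le N^{2\delta+o(1)}$, we have
\[
P_\ell\, q^{-\binom\ell2}\le P_i\,q^{-\binom i2}N^{(3\delta-1)(\ell-i)} .
\]
Write~$\eta_i:=\Pr(|V(A)\cap V(\pi B)|=i)$.
Summing over the two parts of~$\sigma$ independently, \eqref{eq:chi} yields
\begin{equation}\label{eq:product}
\E\,\chis(A,\pi B)\le(1+o(1))\cdot\sum_{i\le\delta n}\eta_i\,q^{-\binom i2}\cdot\exp\Bigl(\sum_\tau N^{(3\delta-1)v(\tau)}p^{-e(\tau)}\Bigr).
\end{equation}

To bound the sum over~$i$, set~$i_0:=n^2N^{2\delta-1}$.
Since~$pi_0^2=O(L^4)N^{4\delta}/(N^2p^3)=o(1)$, the terms with~$i\le i_0$ contribute at most~$1+o(1)$.
For~$i_0<i\le\delta n$ we have
\[
\eta_i\,q^{-\binom i2}\le\binom{u'}{i}\Bigl(\frac uN\Bigr)^iq^{-\delta ni/2}\le\Bigl(\frac{4en^2}{Ni_0}N^{\delta+o(1)}\Bigr)^i\le N^{-\delta i/2},
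\]
so these terms contribute~$o(1)$.

We turn to the sum over~$\tau$.
By~(T3), triangles contribute at most~$6(\log N)^{14}N^{9\delta}/(Np)^3=o(1)$.
Walking around a spanning tree shows that~$B$ has at most~$2nD^{2j}$ connected sets of~$j$ vertices, and each of them has at most~$2nD^j$ embeddings into~$A$.
By~(T3) and~$3\delta<\eps$, the pieces other than triangles thus contribute at most
\[
\sum_{j\ge2}4n^2D^{3j}\cdot N^{(3\delta-1)j}\cdot p^2N^{(1-\eps)j}=O(L^2)\sum_{j\ge2}\bigl(D^3N^{3\delta-\eps}\bigr)^j=o(1).
\]
Inserting these bounds into~\eqref{eq:product} proves~\eqref{eq:far}.\qed

\subsubsection{Large overlaps: Proof of~\eqref{eq:near}}\label{sec:large}
Let~$U:=V(A)$ and~$u:=|U|$.
The sum in~\eqref{eq:near} is the expected number, given~$\cE_A$, of sets~$U'$ with~$|U\cap U'|>\delta n$ such that~$U'$ induces a tame graph and every vertex outside~$U'$ has more than~$D$ neighbors in~$U'$.
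The set~$U'=U$ contributes~$1$, and we show that all others contribute~$o(1)$.

Put~$R:=U\setminus U'$ and~$T:=U'\setminus U$, of sizes~$r$ and~$t$.
By~(T1) we have~$r\le t+s+1$.
Each vertex of~$T$ has more than~$D$ neighbors in~$U$ and at most~$D$ in~$U'$, so it has a neighbor in~$R$.
Likewise each vertex of~$R$ has a neighbor in~$T$.
In particular~$r,t\ge1$.
We only consider events determined by the pairs in~$U\cup T$ that meet~$T$.
Conditioning on~$\cE_A$ increases the probability of such an event by a factor of at most~$(1-\beta)^{-t}\le2^t$.
We distinguish two cases, using the threshold~$t_0:=1/(p\log N)\ge s$.

\textbf{Case~$1\le t\le t_0$:}
Here~$r\le3t_0$, so~$\beta_{u-r}\le q^{-r}\beta\le2\beta$.
Suppose that~$r_1$ vertices of~$R$ have degree at most~$D/2$ in~$A$, and let~$r_0:=r-r_1$.
Each of these~$r_1$ vertices needs more than~$D/2$ neighbors in~$T$.
So the number of edges between~$R$ and~$T$ is at least
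\[
k:=\max\{z,\lceil r_1D/2\rceil\},\qquad\text{where}\quad z:=\max\{r,t\}.
\]
Moreover, every vertex of~$T$ has at most~$D$ neighbors in~$U\setminus R$.
By~(T2), the contribution of a given triple~$(r_0,r_1,t)$ is at most
\[
\binom s{r_0}\binom u{r_1}\binom Nt\,2^t(2\beta)^t\binom{rt}kp^k\le\frac{s^{r_0}(4N\beta)^t}{r_0!\,r_1!\,t!}\bigl(Cep\min\{r,t\}\bigr)^k,
\]
where~$C:=N^{2/D}=O(1)$, and we used~$u^{r_1}\le C^k$ and~$rt/k\le\min\{r,t\}$.
The last bracket is at most~$1$ because~$t\le t_0$, so we may replace the exponent~$k$ by~$z$.
Let~$K:=\max\{1,s,4N\beta\}$, and note that~$K^2p=o(1)$ by~\eqref{eq:beta} and the choice of~$s$.
Since~$r_0!\,r_1!\,t!\ge z!/2^z$, the contribution is at most
\[
\frac{(2K^2)^z}{z!}(Cepz)^z\le\bigl(2Ce^2K^2p\bigr)^z .
\]
There are at most~$(z+1)^3$ triples for each~$z\ge1$, so the total is~$o(1)$.

\textbf{Case~$t>t_0$:}
Here~$t\ge s+1$, so~$r\le2t$. Also~$t\le n+s+1-\delta n\le u$.
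As~$u/t=O((\log N)^2)$, the number of choices for~$R$ and~$T$ is at most
\[
\sum_{r\le2t}\binom ur\cdot\binom Nt\le\Bigl(\frac ut\Bigr)^{2t}e^t\Bigl(\frac{eN}{t}\Bigr)^t\le\bigl(Np\,(\log N)^{O(1)}\bigr)^t .
\]
The number of pairs in~$U'$ that meet~$T$ is~$t(|U'|+|U\cap U'|-1)/2\ge t((1+\delta)n-1)/2$, and at most~$tD$ of them are edges.
By~\eqref{eq:tail} and~$\delta=10\gamma$, the conditional probability of this is at most
\[
2^t\exp\bigl(\gamma tL-(1-\gamma)(1+\delta-o(1))tL\bigr)\le(Np)^{-(1+7\gamma)t}.
\]
The total contribution is therefore at most~$\sum_{t\ge1}\bigl((\log N)^{O(1)}(Np)^{-7\gamma}\bigr)^t=o(1)$.

This proves~\eqref{eq:near}, and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Optimality of the exponent: Proof of Theorem~\ref{thm:opt}}
Following Sah and Sawhney, we move from~$p_0$ to~$2p_0$ in steps that barely change the distribution of~$(G_1,G_2)$.
Let~$M:=\lceil10N\sqrt{p_0}\rceil$, and for~$0\le j\le M$ let~$\Pr_j$ be the law of~$(G_1,G_2)$ with edge-probability~$(1+j/M)p_0$.
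The relative entropy of~$\Pr_j$ with respect to~$\Pr_{j+1}$ is at most~$N^2(p_0/M)^2/(p_0/2)\le1/50$.
By Pinsker's inequality, their total variation distance is at most~$0.1$.

Suppose that, for infinitely many~$N$, every~$j$ has an interval~$Q_j$ of length~$\ell_N$ with~$\Pr_j(I_N\in Q_j)>0.6$.
Then~$\Pr_j(I_N\in Q_{j+1})>0.5$, so~$Q_j$ and~$Q_{j+1}$ intersect.
Writing~$\Lambda:=\log(Np_0)/p_0$, the union of the~$Q_j$ is thus an interval of length at most~$(M+1)\ell_N=(10/11+o(1))\Lambda$.
But by Theorem~\ref{thm:loc}(i), the interval~$Q_0$ contains a point~$(2+o(1))\Lambda$ and~$Q_M$ contains a point~$(1+o(1))\Lambda$, a contradiction.\qed

\section{Concluding remarks}
The method is not tied to the common subgraph problem, as the following by-product shows.
For induced forests in sparse random graphs, concentration in an interval of length~$o(1/p)$ was known; see the account in~\cite{AK}.

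\begin{remark}[Induced forests]
For~$N^{-2/3+\eps}\le p=o(1)$, the size of the largest induced forest of~$G_{N,p}$ is concentrated on two consecutive values.
\end{remark}
To see this, drop~$F_2$ from all definitions, let~$H$ be an induced forest, and take~$\kappa=13/12$ and allow extra vertices for all~$p$.
Step~(S4) turns forests into forests, since the chosen neighbors lie in different components of~$H-v$.
Hence~(S2), the only step whose analysis restricts~$p$, never occurs, and Lemma~\ref{lem:clean}(ii) holds in the whole range.
Lemmas~\ref{lem:delete} and~\ref{lem:second} apply with one graph in place of two, and the first-order size follows from~\eqref{eq:sparse} below and the independence number.

\medskip
Two natural questions remain open.
Theorems~\ref{thm:main} and~\ref{thm:opt} leave a gap of~$N^{o(1)}$, which for the independence number is closed in~\cite{BH2}.
Our argument does not close it, since~\eqref{eq:beta} loses a small power of~$N$ and~\eqref{eq:far} ignores fluctuations of the total number of edges.

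\begin{problem}[Exact range]
Is~$I_N$ concentrated on two values whenever~$(\log N/N)^{2/3}\ll p\ll1$?
\end{problem}

The equality of the two edge-probabilities is used in an essential way below~\eqref{eq:W}, where a bound for the pair yields bounds for the individual graphs.

\begin{problem}[Different edge-probabilities]
For which~$p_1,p_2\to0$ is~$I_N$ concentrated on two values?
\end{problem}

\appendix
\section{Locating the parameter~$n_N$}

\subsection{First order: Proofs of~\eqref{eq:rough} and Theorem~\ref{thm:loc}(i)}\label{app:first}
Here we only assume~$1/N\ll p\ll1$, and we allow~$G_2$ to have edge-probability~$p'\le p$.
By Frieze's theorem~\cite{Frieze}, the independence number of~$G_{N,p}$ is whp~$(2+o(1))L/p$.
By monotonicity both graphs whp contain independent sets of that size, which gives the lower bound.

Fix~$\zeta\in(0,1)$, and let~$m\ge(2+\zeta)L/p$.
As in~\eqref{eq:tail}, there is a constant~$\lambda>0$ such that~$\Pr(\Bin(M,p)\le\lambda Mp)\le e^{-(1-\zeta/10)Mp}$ for all~$M$.
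Put~$k:=\lceil\lambda p\binom m2\rceil\ge\lambda Lm$.
The expected number of $m$-sets that span fewer than~$k$ edges of~$G_1$ is at most
\begin{equation}\label{eq:sparse}
\Bigl(\frac{eN}{m}\,e^{-(1-\zeta/10)p(m-1)/2}\Bigr)^m\le e^{-\zeta Lm/4}\le e^{-2m}.
\end{equation}
The expected number of pairs of $m$-sets that induce isomorphic graphs with at least~$k$ edges is at most
\[
\binom Nm^2m!\binom{\binom m2}{k}p^{2k}\le N^{2m}(ep/\lambda)^{\lambda Lm}\le e^{-2m},
\]
because~$L\log(1/p)\gg L+\log(1/p)=\log N$.
Hence~$\Pr(I_N\ge m)\le2e^{-2m}$.
If~$p'=p$, then also~$Z_m\le e^{-4m}+e^{-2m}\le1/N$, since~$m\ge L\log(1/p)\ge\log N$.\qed

\subsection{Second order: Proof of Theorem~\ref{thm:loc}(iii)}
Let~$t:=\lfloor\sqrt{\log N}\rfloor$, and let~$m=(2+o(1))L/p$ be a multiple of~$t$.
For an isomorphism class~$H$ of $m$-vertex graphs put~$a(H):=x^{e(H)}m!/|\Aut(H)|$, so that
\[
Z_m=\binom Nm^2q^{m(m-1)}\sum_Ha(H)^2 .
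\]
We claim that
\begin{equation}\label{eq:a}
\sum_Ha(H)^2=(mp)^{2m}e^{o(m)}.
\end{equation}

For the lower bound, consider the forests whose components all have~$t$ vertices.
By Cayley's formula, their values~$a(H)$ sum to
\[
\frac{m!}{(m/t)!}\Bigl(\frac{t^{t-2}}{t!}\Bigr)^{m/t}x^{m-m/t}\ge(mp)^me^{-o(m)},
\]
where we used~$(m/t)!\,x^{m/t}\le(mx)^{m/t}=e^{o(m)}$.
There are at most~$4^t$ unlabeled trees on~$t$ vertices, and~$m\ge N^{\eps}$.
So these forests form at most~$(m+1)^{4^t}=e^{o(m)}$ classes, and the Cauchy--Schwarz inequality gives the lower bound in~\eqref{eq:a}.

For the upper bound, repeat the proof of Lemma~\ref{lem:clean}(i) with~$n=m-1$ and~$\kappa=1+1/t$, using only steps of type~(S2).
Since~$p\le N^{-\eps}$, we still have~$\xi=o(1)$ in~\eqref{eq:dense}.
It follows that at least half of the sum in~\eqref{eq:a} comes from graphs in which every $j$-vertex subgraph has at most~$(1+1/t)j$ edges.
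From such a graph we can delete at most~$m/t$ edges so that each component has at most one cycle.
The remaining edges can be oriented with all out-degrees at most one.
So the values~$a(H)$ of these graphs sum to at most
\[
(1+mx)^m\sum_{r\le m/t}\frac{(m^2x)^r}{r!}\le(1+mx)^m(etmx)^{m/t}=(mp)^me^{o(m)},
\]
and squaring completes the proof of~\eqref{eq:a}.

As~$m=o(N)$ and~$mp^2=o(1)$, estimate~\eqref{eq:a} gives
\[
\log Z_m=2m\bigl(L+1-mp/2+o(1)\bigr).
\]
Fix~$\zeta>0$, and choose multiples~$m_\pm=\frac2p(L+1\pm\zeta)+O(t)$ of~$t$.
Then~$Z_{m_+}\to0$, so whp~$I_N<m_+$.
On the other hand~$Z_{m_-}\ge e^{\zeta m_-}$, while~$\rho_{m_-}^2\ge e^{-4N\beta}=e^{-o(m_-)}$ by~\eqref{eq:beta} with~$n=m_--1$.
Lemmas~\ref{lem:clean}(i), \ref{lem:delete} and~\ref{lem:second} thus show that whp~$I_N\ge m_--1$.\qed

\end{document}
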